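# Almost unanimous priors and the size of cancellation conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fishburn asked how many distinct comparisons may be needed to show that a comparative probability order on $n$ atoms has no representing measure. He proved that this number $f(n)$ lies between $n-1$ and $n+1$. We prove that $f(n)=n+1$ for all sufficiently large $n$. When comparisons are counted with multiplicity, the answer is $n^{n/2}e^{O(n)}$. We also prove that the least $t$ such that every $t$-asummable Boolean function of $n$ variables is a threshold function is $n^{n/2}e^{O(n)}$. This improves the linear lower bound of Gvozdeva and Slinko. The proofs rest on a construction of $n$ priors that agree strictly on all comparisons of disjoint events except $n$.

## 1. Introduction

### Comparative probability

A *comparative probability order* on $[n]$ is a strict linear order $\prec$ on the subsets of $[n]$ such that $\emptyset\prec A$ for all nonempty $A$, and
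$$A\prec B\iff A\cup C\prec B\cup C\qquad\text{whenever }C\cap(A\cup B)=\emptyset .$$
It is *representable* if some probability measure $P$ satisfies $A\prec B\Rightarrow P(A)<P(B)$. It is *almost representable* if some $P$ satisfies $A\prec B\Rightarrow P(A)\le P(B)$.

A *violation* consists of distinct comparisons $A_j\prec B_j$ $(1\le j\le q)$ and positive integers $a_j$ with
$$\sum_j a_j(\mathbf 1_{B_j}-\mathbf 1_{A_j})=0 .$$
Its *width* is $q$ and its *length* is $\sum_j a_j$. Kraft, Pratt and Seidenberg [KPS] proved that an order is representable if and only if it has no violation.

Let $f(n)$ be the least number such that every non-representable order on $[n]$ has a violation of width at most $f(n)$. Define $\ell(n)$ in the same way using length. The following was known.

- Fishburn [F1, F2] proved $n-1\le f(n)\le n+1$ for $n\ge5$, and conjectured $f(n)=n-1$. These are still the general bounds quoted in 2026 [MP].
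- Conder and Slinko [CS] disproved the conjecture by showing $f(7)\ge7$. Conder verified $f(n)\ge n$ for $7\le n\le13$ (see [GS]).
- Marshall [M] proved $f(n)\ge n$ for primes $n$ satisfying an arithmetic condition. It is not known whether there are infinitely many such primes.

These lower bounds come from almost representable orders. Such orders cannot need width greater than $n$, because their violations lie in a hyperplane. To my knowledge, no $n$ with $f(n)=n+1$ was known, nor any superpolynomial lower bound on $\ell(n)$.

**Theorem 1.** For every sufficiently large $n$ there is a non-representable order on $[n]$ in which every violation has width at least $n+1$ and length at least $n^{n/2}e^{-12n}$. Consequently
$$f(n)=n+1\qquad\text{and}\qquad \ell(n)=n^{n/2}e^{O(n)}.$$

**Theorem 2.** For every sufficiently large $n$ there is an almost representable, non-representable order on $[n]$ whose narrowest violation has width exactly $n$.

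### Threshold functions and simple games

Call a point of $\{\pm1\}^n$ *winning* or *losing* according to the value of a given Boolean function. A *trade of length $q$* consists of $q$ winning points and $q$ losing points with the same sum, repetitions allowed. A function is a threshold function if and only if it has no trade (Elgot; see [TZ]). It is *$t$-asummable* if it has no trade of length at most $t$.

Let $t(n)$ be the least $t$ such that every $t$-asummable function of $n$ variables is a threshold function. Taylor and Zwicker [TZ] proved $\lfloor\sqrt n\rfloor\le t(n)\le2^{2^n}$. Gvozdeva and Slinko [GS] improved this to
$$\lfloor (n-1)/2\rfloor\le t(n)\le(n+1)n^{n/2}.$$
Kawana and Matsui [KM] sharpened the upper bound, which remains of the form $n^{n/2}e^{O(n)}$. The linear lower bound is the best I know of.

A *simple game* is a nonconstant monotone Boolean function, with points identified with coalitions. It is *roughly weighted* if there are nonnegative weights and a quota, not all zero, such that coalitions above the quota win and those below it lose. Gvozdeva and Slinko showed that failure of rough weightedness is certified by trades of a special form. They proved $2n+3\le t^*(n)\le(n+1)n^{n/2}$ for the corresponding worst-case length $t^*(n)$.

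**Theorem 3.** For every sufficiently large $n$ there is a constant-sum (self-dual) simple game on $n$ players that is not roughly weighted and has no trade shorter than $n^{n/2}e^{-13n}$. Consequently both $t(n)$ and $t^*(n)$ equal $n^{n/2}e^{O(n)}$.

The proofs do not give an explicit bound on how large $n$ must be.

### The idea

Mayo-Wilson and Saraf [MS] define comparative relations by *unanimity over a set of priors*. They show what a qualitative ordering cannot detect by exhibiting different numerical models that agree on the comparisons in view. Our construction can be described in similar terms.

We construct priors $P_1,\dots,P_n$ that agree strictly on all comparisons of disjoint events except $n$. On the $j$th exception, $P_j$ has a strict opinion and all the others are indifferent. Our order follows the unanimous strict verdicts and reverses the $n$ exceptional ones. To expose the inconsistency one needs all $n$ reversals and one further comparison. The priors are extremely close to one another, which forces huge multiplicities.

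Håstad [H] and Alon and Vu [AV] found the scale $n^{n/2}$ for weights of threshold functions and inverses of sign matrices. The additional difficulty here is that all $3^n$ comparisons must be controlled at once, since a single unintended relation can create a short violation.

## 2. The matrix theorem and its consequences

Vectors are rows, $|\cdot|$ is the Euclidean norm, and $T=\{-1,0,1\}$. Throughout, $n$ is sufficiently large. Put
$$k=\lfloor n^{1/10}\rfloor,\qquad s=\text{the least odd integer}\ge n^{3/4},\qquad m=n-ks,\qquad p=m-k .$$
Thus $n=p+k(s+1)$ and $n-p=O(n^{0.85})$. Put $N=n^{n/2}e^{-12n}$.

Write $\mathbb R^n=\mathbb R^m\times\mathbb R^{ks}$, and let $e_{ij}$ $(1\le i\le k,\ 1\le j\le s)$ be the standard basis of the second factor. Let $\Sigma$ be $T$ or $\{\pm1\}$. A *$\Sigma$-frame* is an $n\times n$ matrix with $p$ *base rows* $(v_l,0)$ and $k(s+1)$ *auxiliary rows*
$$G_{ij}=(X_{ij},e_{ij})\quad(1\le j\le s),\qquad G_{i0}=\Big(X_{i0},-\sum_{j=1}^s e_{ij}\Big),$$
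where all $v_l$ and $X_{ij}$ lie in $\Sigma^m$.

**Theorem 4.** There is an absolute constant $C_*$ such that the following hold.

**(a)** For each $\Sigma$ there is an invertible $\Sigma$-frame $V$ such that, for every $u\in T^n$, the vector $c=uV^{-1}$ is of one of two kinds.

- *Small:* $c\in\frac12\mathbb Z^n$ and $\|c\|_1\le C_*$. If $\Sigma=T$, then moreover $c$ is zero or $\pm$ a standard basis vector.
- *Large:* $c=\lambda b$, where $|\lambda|\ge N$, all entries of $b$ are at least $1/2$, and the entries belonging to auxiliary rows are at most $2$.

**(b)** There is a $T$-frame of rank $n-1$ whose rows sum to zero, and whose row space contains no vectors of $T^n$ except zero, the rows and their negatives.

We first deduce the main results. Suppose $\mathcal C\subset T^n\setminus\{0\}$ contains exactly one of each pair $\pm u$, contains the standard basis, and has no three elements summing to zero. Then
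$$A\prec B\iff \mathbf 1_B-\mathbf 1_A\in\mathcal C\tag{1}$$
defines a comparative probability order. Indeed, it is a tournament without 3-cycles, so it is transitive. The union axiom is immediate, and $\emptyset\prec A$ follows by adding one element at a time.

**Proof of Theorem 1.** Take $V$ from Theorem 4(a) with $\Sigma=T$, and call its rows $V_1,\dots,V_n$. Let $\mathcal C$ consist of $-V_1,\dots,-V_n$ and all $u\in T^n$ for which $uV^{-1}$ is large with $\lambda>0$. It contains exactly one of each nonzero pair $\pm u$. Negating columns of $V$ preserves the dichotomy, so we may assume that $\mathcal C$ contains the standard basis.

Consider a vanishing combination of elements of $\mathcal C$ with positive integer coefficients. The $V_j$ are independent, so it uses some $u$ of the large kind. After multiplying by $V^{-1}$, we see that it must also use every $-V_j$ at least $N/2$ times. Hence (1) defines an order, and every violation has width at least $n+1$ and length at least $N$.

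Since $3^n>2n+1$, some $u\in\mathcal C$ is of the large kind. Clearing denominators in $u+\sum_jc_j(-V_j)=0$ gives a violation, so the order is not representable.

For the upper bounds, take a violation of minimum width in any non-representable order. Its vectors form a minimal linearly dependent set. So there are at most $n+1$ of them, and by Cramer's rule and Hadamard's inequality their coefficients can be taken to be at most $n^{n/2}$. ∎

The normalized columns of $V^{-1}$ are the priors described in the introduction.

**Proof of Theorem 2.** Let $V_1,\dots,V_n$ be the rows in Theorem 4(b), and let $x\ne0$ be orthogonal to them. Their only linear relations are multiples of $\sum_jV_j=0$.

No coordinate of $x$ vanishes. Otherwise some $\pm V_j$ is a standard basis vector. For $j'\ne j$, one of $V_{j'}\pm V_j$ then lies in $T^n$, which gives a nontrivial relation among at most three rows.

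Negate columns so that $x>0$, and put
$$\mathcal C=\{u\in T^n:u\cdot x>0\}\cup\{V_1,\dots,V_n\}.$$
A vanishing positive combination can use only the $V_j$, and so it uses all of them. Thus (1) defines the required order, which is almost represented by the normalization of $x$. ∎

**Proof of Theorem 3.** We construct a game on $n+1$ players. Take $V$ from Theorem 4(a) with $\Sigma=\{\pm1\}$. For $x=(x_0,x',x'')\in\mathbb R\times\mathbb R^m\times\mathbb R^{ks}$, put
$$u(x)=\big(x',\tfrac12(x_0\mathbf 1-x'')\big),\qquad c(x)=u(x)V^{-1},\qquad \Phi(x)=\sum_jc_j(x).$$
The map $x\mapsto(x_0,c(x))$ is a linear bijection. If $x\in\{\pm1\}^{n+1}$, then $u(x)\in T^n$. Every row of $V$ equals $u(x)$ for some cube point $x$, and each base row arises with both values of $x_0$.

Call a cube point *near* if $c(x)$ is small, and *far* otherwise. Then $|\Phi|\le C_*$ at near points and $|\Phi|\ge N$ at far points. There are only $n^{O(1)}$ near points, so far points exist.

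Perturb $\Phi$ to a linear functional $\tilde\Phi$ that vanishes nowhere on the cube and has the sign of $\Phi$ at each cube point where $\Phi\ne0$. Declare $x$ winning if it is far with $\Phi(x)>0$, or near with $\tilde\Phi(x)<0$. Exactly one of $\pm x$ wins.

*Trades are long.* A trade of length $q$ gives $2q$ winning points with sum zero. Applying $\tilde\Phi$ shows that one of them is far. Applying $\Phi$ then gives
$$q\ge N/(2C_*)\ge(n+1)^{(n+1)/2}e^{-13(n+1)}.$$

*Monotonicity.* If the function increased along one edge of the cube and decreased along a parallel edge, the four endpoints would form a trade of length 2. So the function becomes monotone after some coordinates are negated.

*No rough weights.* Rough weights would give each winning coalition at least the weight of its complement, and the weights could not all vanish. It therefore suffices to show that a linear functional
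$$\psi(x)=\psi_0x_0+\sum_j\psi_jc_j(x)$$
that is nonnegative on all winning points is zero.

A point $x$ for which $u(x)$ is a row of $V$ is near and has $\Phi(x)=1$. So it loses, and $\psi(x)\le0$. Hence $\psi_j\le-|\psi_0|$ for base rows and $\psi_j\le|\psi_0|$ for auxiliary rows. At a far winning point,
$$0\le\psi(x)\le|\psi_0|\big(1-\lambda p/2+2\lambda k(s+1)\big).$$
The bracket is negative, so $\psi_0=0$. Now all $\psi_j\le0$, while at that point all $c_j(x)>0$. Therefore $\psi=0$. ∎

The rest of the paper proves Theorem 4. In Section 4 we choose random base rows whose span stays away from all unintended small integer vectors. In Section 5 we add $k$ integer vectors that make the system nearly singular in a generic direction. In Section 6 we split those vectors at random into auxiliary rows.

## 3. Tools

In estimates, $C$ and $c$ denote positive absolute constants that may change from line to line. "With high probability" means with probability $1-o(1)$. Write $\|x\|_{\mathbb Z}$ for the Euclidean distance from $x$ to the integer lattice. For a real random variable $Y$, put $Q(Y,r)=\sup_a\Pr(|Y-a|\le r)$.

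Let $M=[M_0\mid M_1]$ be a $p\times m$ matrix with independent uniform entries from $\Sigma$, where $M_0$ is square. We use the following published results.

**(F1)** With high probability, $\|M\|\le3\sqrt n$ [YBK], $\|M_0^{-1}\|\le n$ [RV], and [NV]
$$\log|\det M_0|=\tfrac12\log(p-1)!+p\log\sigma+o(p).$$
Here $\sigma^2\in\{2/3,1\}$ is the variance of an entry.

**(F2)** [NW, Theorem 1.1] For a $q\times(q+1)$ matrix with independent entries uniform on $T$, or uniform on $\{0,1\}$, the probability that its maximal minors have gcd $1$ tends to $\prod_{j\ge2}\zeta(j)^{-1}>0.4$.

**(F3)** Esseen's inequality states that
$$Q(Y,r)\le Cr\int_{-1/r}^{1/r}|\mathbb Ee^{i\theta Y}|\,d\theta .$$
By Erdős's Littlewood–Offord inequality, a sum of $J$ nonzero reals with independent uniform signs takes any given value with probability at most $(J+1)^{-1/2}$. See [TV, Chapter 7].

**(F4)** [B] The covering radius of a $k$-dimensional Euclidean lattice, multiplied by the length of a shortest nonzero vector of its dual, is at most $k$.

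We also use two elementary lattice facts. First, a ball of radius $R$ in $\mathbb R^p$ contains at most $(C(1+R/\sqrt p))^p$ integer points. Second, suppose $M$ has rank $p$. Let $E\subset\mathbb R^m$ be the orthogonal complement of its row space, let $\pi$ be the orthogonal projection onto $E$, and put $\Gamma=E\cap\mathbb Z^m$. Then $\dim E=k$, the dual of $\Gamma$ is $\pi(\mathbb Z^m)$, and
$$\det\Gamma=\sqrt{\det MM^{\mathsf T}}/g\ \ge\ |\det M_0|/g,\tag{2}$$
where $g$ is the gcd of the maximal minors of $M$.

Finally, fix
$$h=200,\qquad K=4h+2,\qquad H=n^{n/2}e^{-3n/2},\qquad \eta=e^{-10n},\qquad\tau=4k/H .$$
Put $d=1$ if $\Sigma=T$, and $d=2$ if $\Sigma=\{\pm1\}$.

## 4. The base rows

The next lemma is a quantitative relative of Odlyzko's theorem [O] on spans of random sign vectors. Its proof adapts the least common denominator method of Rudelson and Vershynin [RV].

**Lemma 5.** There are an absolute constant $C_1$ and a matrix $M\in\Sigma^{p\times m}$ with the following properties, where
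$$\mathcal S=\{\alpha M/d:\alpha\in\mathbb Z^p,\ |\alpha|\le C_1\}.$$

1. $\|M_0^{-1}\|\le n$ and $\det\Gamma\ge H$.
2. Every $z\in\mathbb Z^m\setminus\mathcal S$ with $\|z\|_\infty\le K$ satisfies $|\pi(z)|\ge e^{-n}$.
3. Suppose $\Sigma=T$, $\alpha\in\mathbb Z^p$ and $0<|\alpha|\le C_1$. Then $\alpha M$ has at least $m/2$ nonzero entries, and $\alpha M\in T^m$ only if $\|\alpha\|_1=1$.

Note that $|\mathcal S|=n^{O(1)}$.

**Proof.** Choose $M$ at random. We show that property 1 holds with probability bounded away from zero, and that properties 2 and 3 hold with high probability.

*Property 1.* If $\Sigma=T$, then (F2) gives $g=1$ with probability at least $0.4$.

If $\Sigma=\{\pm1\}$, negate rows and columns to make the first row and first column all ones, and subtract the first row from the others. The other rows become $[0\mid-2B]$, where $B$ is a uniform $0/1$ matrix. So (F2) gives $g\le2^{p-1}$ with probability at least $0.4$.

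We have $\frac12\log(p-1)!=\frac n2\log n-\frac n2+o(n)$. In both cases (F1) and (2) now give property 1.

*Property 3.* There are $n^{O(1)}$ choices of $\alpha$. For each, the entries of $\alpha M$ are independent, and each is nonzero with probability at least $2/3$. If $\|\alpha\|_1\ge2$, each entry lies outside $T$ with probability at least $3^{-C_1^2}$. Chernoff's inequality and a union bound give property 3 for any fixed $C_1$.

*Property 2.* We discard the event of probability $o(1)$ on which the norm bounds in (F1) fail. Put $\rho=n^{-0.01}$ and $\Delta=n^{0.46}$. Call a nonzero $x\in\mathbb R^p$ *compressible* if it is within $\rho|x|$ of a vector with at most $n^{0.98}$ nonzero entries. Otherwise call it *spread*.

Let $\xi$ be uniform on $\Sigma^p$. Both $|1+2\cos2\pi t|/3$ and $|\cos\pi t|$ are at most $\exp(-\|t\|_{\mathbb Z}^2)$. Hence
$$|\mathbb E\exp(2\pi i\,x\cdot\xi/d)|\le\exp(-\|x\|_{\mathbb Z}^2).\tag{3}$$

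**Step 1.** *There is an absolute constant $c_0>0$ such that, with high probability, every compressible $x\in[-\frac12,\frac12]^p$ with $1/n\le|x|\le\log n$ satisfies*
$$\operatorname{dist}(xM_0,\ a\mathbf 1+d\mathbb Z^p)\ge c_0\min(1,|x|)\sqrt n\qquad(a=0,1).\tag{4}$$

First fix any nonzero $x\in[-\frac12,\frac12]^p$. Put $\mu=\min(1,|x|)$ and $W=x\cdot(\xi-\xi')/d$, where $\xi'$ is an independent copy of $\xi$. By (3),
$$2\pi^2\,\mathbb E\|W\|_{\mathbb Z}^2\ge1-\mathbb E\cos2\pi W\ge1-e^{-2|x|^2}\ge\mu^2/2 .$$
Also $\mathbb E\|W\|_{\mathbb Z}^4\le\min(1,\mathbb EW^4)\le C\mu^4$. The Paley–Zygmund inequality gives $\Pr(\|W\|_{\mathbb Z}\ge c\mu)\ge c$. By the triangle inequality,
$$\Pr\big(\operatorname{dist}(x\cdot\xi,a+d\mathbb Z)\ge c\mu/2\big)\ge c/2 .$$
The columns of $M_0$ are independent. So, for a suitable $c_0$, Chernoff's inequality gives (4) with $4c_0$ in place of $c_0$, except with probability $e^{-cn}$.

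Take a union bound over the nonzero points of $n^{-3}\mathbb Z^p\cap[-\frac12,\frac12]^p$ with at most $n^{0.98}$ nonzero entries. There are $e^{o(n)}$ of them. Every $x$ as in the claim is within $2\rho|x|=o(\mu)$ of such a point. Since $\|M_0\|\le3\sqrt n$, (4) follows.

**A small-ball estimate.** For a spread unit vector $x$, define
$$D(x)=\inf\{t\ge n^{0.49}/2:\ \|tx\|_{\mathbb Z}\le\Delta\}.$$
Fewer than $n^{0.98}$ entries of $x$ exceed $n^{-0.49}$ in absolute value, so the remaining entries have norm at least $\rho$. Hence $\|tx\|_{\mathbb Z}\ge\rho|t|$ for $|t|\le n^{0.49}/2$. By (3) and Esseen's inequality,
$$Q(x\cdot\xi,r)\le C(r/\rho+e^{-\Delta^2})\qquad\text{for }r\ge1/D(x).\tag{5}$$

Let $\mathcal U$ be the set of nonzero $u\in\mathbb Z^p$ with $|u|\le\sqrt n\log n$. Then $|\mathcal U|\le(C\log n)^p$.

**Step 2.** *With high probability, every spread $y$ with $yM_0\in\mathcal U$ has $D(y/|y|)>e^{\Delta^2}$.*

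For $R=2^jn^{0.49}/2\le e^{\Delta^2}$ with $j\ge0$, consider the deterministic set
$$\mathcal Y_R=\{D(x)x:\ x\text{ a spread unit vector},\ R\le D(x)\le\min(2R,e^{\Delta^2})\}.$$
Each of its points is within $\Delta$ of an integer point of norm at most $3R$. So $\mathcal Y_R$ contains a $2\Delta$-net of itself of size at most $(CRn^{-0.49})^p$.

If the claim fails, then for some $R$ there is $y_1\in\mathcal Y_R$ with $y_1M_0=\theta u$, where $u\in\mathcal U$ and $|\theta|\le6R\sqrt n$. Round $\theta$ to an integer $\theta'$, and replace $y_1$ by a nearby net point $y'$. Then
$$|y'M_0-\theta'u|\le7\Delta\sqrt n.\tag{6}$$

Now fix $y'$, $\theta'$ and $u$. By (5), $Q(y'\cdot\xi,\Delta)\le C\Delta/(\rho R)=Cn^{0.47}/R$. Every random variable $Y$ and real $a$ satisfy $\mathbb E\exp(-(Y-a)^2/\Delta^2)\le CQ(Y,\Delta)$. By Markov's inequality and independence of the columns, (6) has probability at most
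$$e^{49n}\,\mathbb E\exp\big(-|y'M_0-\theta'u|^2/\Delta^2\big)\le(Cn^{0.47}/R)^p .$$
There are $e^{o(n)}$ choices of $R$ and $\theta'$, because $\Delta^2=n^{0.92}$. Summing also over $y'$ and $u$, the total probability is at most
$$e^{o(n)}(Cn^{-0.02}\log n)^p=o(1).$$

**Step 3.** *With high probability, no spread $y$ satisfies both $yM_0\in\mathcal U$ and $\|yM_1\|_{\mathbb Z}\le e^{-n/2}$.*

Condition on an $M_0$ satisfying its norm bounds and Step 2. There are at most $|\mathcal U|$ spread vectors $y$ with $yM_0\in\mathcal U$, and each has $1/n\le|y|\le n^2$. In particular $|y\cdot\xi|\le n^3$. Apply (5) to $y/|y|$ with $r=e^{-\Delta^2}$, and sum over the possible nearest integers:
$$\Pr\big(\|y\cdot\xi\|_{\mathbb Z}\le e^{-n/2}\big)\le Cn^4e^{-\Delta^2}\le e^{-\Delta^2/2}.$$
The $k$ columns of $M_1$ are independent, and $k\Delta^2\ge n^{1.02}/2$. So the union bound is $|\mathcal U|e^{-k\Delta^2/2}=o(1)$.

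**Step 4.** Assume the conclusions of Steps 1 and 3. Let $z=(z_0,z_1)\in\mathbb Z^p\times\mathbb Z^k$ satisfy $\|z\|_\infty\le K$ and $|\pi(z)|<e^{-n}$. We show that $z\in\mathcal S$.

Put $y=dz_0M_0^{-1}$. Since $z$ is within $e^{-n}$ of the row space,
$$|yM_1-dz_1|\le d(1+3n^{3/2})e^{-n}\le e^{-n/2}.\tag{7}$$
If $y=0$, then $z=0$. Otherwise $yM_0\in\mathcal U$, so $y$ is compressible by Step 3. Applying (4) to $y/(2|y|)$ with $a=0$ gives
$$c_0|y|\sqrt n\le|yM_0|\le2K\sqrt n .$$
Thus $|y|\le C_1:=2K/c_0$.

Write $y=\alpha+x$ with $\alpha\in\mathbb Z^p$ and $x\in[-\frac12,\frac12]^p$, so that $|x|\le C_1$. Suppose $x\neq0$. Then $xM_0=dz_0-\alpha M_0$ is a nonzero vector in $a\mathbf 1+d\mathbb Z^p$ for some $a\in\{0,1\}$. It follows that $|x|\ge1/(3\sqrt n)$ and $xM_0\in\mathcal U$. By (7), $\|xM_1\|_{\mathbb Z}\le e^{-n/2}$. Step 1 says that $x$ is not compressible, and Step 3 says that it is not spread. This is a contradiction.

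So $y=\alpha$. The vector in (7) is then integral, hence zero. Thus $z=\alpha M/d\in\mathcal S$. ∎

Fix this $M$, with rows $v_1,\dots,v_p$. Negating rows changes neither $E$ nor $\mathcal S$, and preserves Lemma 5.

## 5. A generic, nearly singular direction

For a unit vector $w\in E$, let $\pi'$ be the orthogonal projection of $\mathbb R^m$ onto $E'=E\cap w^\perp$.

**Lemma 6.** There is a unit vector $w\in E$ with the following properties.

1. $|z\cdot w|\ge\eta$ for all $z\in\mathbb Z^m\setminus\mathcal S$ with $\|z\|_\infty\le K$.
2. For every $y\in E$ there is $r\in2\mathbb Z^m$ with $|(r-y)\cdot w|\le\tau$ and $|\pi'(r-y)|\le24k^2$.

**Proof.** Choose $w$ uniformly on the unit sphere of $E$. For fixed nonzero $y\in E$, we have the standard estimates
$$\Pr(|y\cdot w|\le t|y|)\le\sqrt k\,t,\qquad\Pr(|\pi'(y)|\le t|y|)\le t^{k-1}.$$
By Lemma 5(2), property 1 fails with probability at most $1605^m\sqrt k\,e^{-9n}=o(1)$.

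For property 2, we first show that
$$\#\{y\in\Gamma:|y|\le t\}\le2(3k)^kt^{k-1}\qquad(1\le t\le2H).\tag{8}$$
If these points do not span $E$, they are 1-separated in a space of dimension at most $k-1$. Their number is then at most $(3t)^{k-1}$. If they span $E$, then $\Gamma$ has a fundamental domain inside the ball of radius $kt$. Comparing volumes bounds their number by $(2(k+1)t)^k/\det\Gamma\le(3kt)^k/H$. This proves (8).

Put $\varepsilon=1/(12k)$. Sum over the $O(n^2)$ shells $t/2<|y|\le t$, where $t=1,2,4,\dots$ and $t\le2H$. The probability that some $y\in\Gamma$ with $0<|y|\le H$ has $|\pi'(y)|\le\varepsilon$ is at most
$$\sum_t2(3k)^kt^{k-1}(2\varepsilon/t)^{k-1}=O(n^2k2^{-k})=o(1).$$

Fix $w$ avoiding both bad events. Then every nonzero vector of $\Gamma$ has length greater than 1 in the Euclidean norm on $E$ whose square is
$$(2\,y\cdot w/H)^2+(|\pi'(y)|/\varepsilon)^2 .$$
The dual norm has square $(H\,y\cdot w/2)^2+(\varepsilon|\pi'(y)|)^2$. By (F4), the lattice $\pi(2\mathbb Z^m)$ has covering radius at most $2k$ in the dual norm. This gives property 2. ∎

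Fix this $w$.

**Lemma 7.** After some of the $v_l$ are negated, there are $r_1,\dots,r_k\in2\mathbb Z^m$ with $\|r_i\|_\infty\le2n^{0.6}$ and the following properties.

1. There are $0<\kappa\le4k\tau$, $a_l\ge1$ and $a_i'\in[0.9,1.1]$ such that
$$\kappa w=\sum_{l\le p}a_lv_l+\sum_{i\le k}a_i'r_i .$$
2. The vectors $w,v_1,\dots,v_p,r_1,\dots,r_{k-1}$ form a basis of $\mathbb R^m$. If $\|z\|_\infty\le n$ and
$$z=\omega w+\sum_l\alpha_lv_l+\sum_{i<k}b_ir_i,$$
then $|\alpha_l|\le n^4$, $|b_i|\le n^4$ and $|\omega-z\cdot w|\le\eta/4$.

**Proof.** *The projections.* Let $g_1,\dots,g_{k-1}$ be an orthonormal basis of $E'$, and put $g_k=-\sum_{i<k}g_i$. Apply Lemma 6(2) to $k^5g_i+2\tau w$. We obtain points of $\pi(2\mathbb Z^m)$ of the form
$$y_i=k^5g_i'+\tau_iw,\qquad g_i'\in E',\quad|g_i'-g_i|\le24k^{-3},\quad\tau\le\tau_i\le3\tau .$$
In particular $|y_i|\le n^{0.6}$.

The map $b\mapsto\sum_{i<k}b_ig_i'$ from $\mathbb R^{k-1}$ to $E'$ differs from an isometry by $o(1)$ in operator norm. So it has an inverse of norm at most 2. Also $|\sum_{i\le k}g_i'|\le24k^{-2}$. Hence there are $a_i'\in[0.9,1.1]$, with $a_k'=1$, such that $\sum_ia_i'g_i'=0$. It follows that
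$$\sum_ia_i'y_i=\kappa w\qquad\text{with }0<\kappa\le4k\tau .$$

*The lifts.* Lift $y_i$ to a point $r_i=y_i+\sum_lt_{il}v_l$ of $2\mathbb Z^m$. Each $t_{il}$ may be changed freely within its coset of $2\mathbb Z$.

Choose the lifts in the order $i=1,\dots,k$. When $i=k$, forbid any value of $t_{kl}$ for which $|\sum_ia_i't_{il}|<1$. This excludes at most one point of each coset. So every coset has an allowed value in $[-4,0)$ and an allowed value in $(0,4]$.

For a given $i$, choose between these two values at random, independently for each $l$ and with mean zero. By Hoeffding's inequality,
$$\Pr\Big(\Big\|\sum_lt_{il}v_l\Big\|_\infty>n^{0.6}\Big)\le2m\exp(-n^{0.2}/32)<1 .$$
We can therefore arrange $\|r_i\|_\infty\le2n^{0.6}$ for all $i$. Put $a_l=-\sum_ia_i't_{il}$, so that $|a_l|\ge1$. Negating both $v_l$ and $a_l$ whenever $a_l<0$ gives property 1.

*The coordinates.* For any $z\in\mathbb R^m$, write $\pi'(z)=\sum_{i<k}b_ik^5g_i'$. Then $|b|\le2|z|$. The vector $z'=z-\sum_{i<k}b_ir_i$ has $\pi'(z')=0$, so $z'=\omega w+\alpha M$ for some $\omega$ and $\alpha$. Thus the $m$ listed vectors span $\mathbb R^m$.

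If $\|z\|_\infty\le n$, then $|b|\le2n^{3/2}$ and $|z'|\le n^3$. Hence $|\alpha|\le n|\alpha M|\le n|z'|\le n^4$. Finally,
$$|\omega-z\cdot w|=\Big|\sum_{i<k}b_i\tau_i\Big|\le n^2\tau\le\eta/4 .\qquad∎$$

## 6. The auxiliary rows

The $r_i$ have large entries, so we split them into vectors over $\Sigma$. The next lemma shows that this can be done without creating unintended near-relations.

**Lemma 8.** Let $r_1,\dots,r_k\in d\mathbb Z^m$ be any vectors with $\|r_i\|_\infty\le3n^{0.7}$. There is a $\Sigma$-frame $V$ with base rows $(v_l,0)$ and with $\sum_{j=0}^sG_{ij}=(r_i,0)$ for each $i$, such that every $u\in T^n$ satisfies one of the following.

- **(i)** $u=cV$ for some $c$ that is small in the sense of Theorem 4, with $C_*=C_1^2+2h$.
- **(ii)** $u=(z,0)+\sum_{i,j}\beta_{ij}G_{ij}$, where $|\beta_{ij}|\le2$, $\|z\|_\infty\le n$ and $|z\cdot w|\ge\eta/2$.

**Proof.** For each $i\le k$ and each coordinate $\nu\le m$, choose a word in $\Sigma^{s+1}$ with sum $r_i(\nu)$ in which every symbol occurs at least $(s+1)/4$ times. This is possible because $r_i(\nu)=o(s)$, $d$ divides $r_i(\nu)$, and $s+1$ is even.

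Let $(X_{i0}(\nu),\dots,X_{is}(\nu))$ be a uniformly random permutation of this word, independently for all pairs $(i,\nu)$. Then $\sum_jG_{ij}=(r_i,0)$. We will use the following observation.

$(*)$ In a fixed coordinate $\nu$, given the values of at most $2h$ of the entries $X_{ij}(\nu)$, any further entry takes each symbol with probability at least $1/5$.

Let $u=(u',\gamma)\in T^m\times T^{ks}$, and put $\gamma_{i0}=0$. For each $i$, subtract from the block $(\gamma_{i0},\dots,\gamma_{is})$ one of its most frequent values, chosen by a fixed rule. Call the result $(\beta_{i0},\dots,\beta_{is})$. Then $\beta$ depends only on $\gamma$, its entries are integers in $[-2,2]$, and at least a third of each block is zero. Since $\beta_{ij}-\beta_{i0}=\gamma_{ij}$,
$$u=(z,0)+\sum_{i,j}\beta_{ij}G_{ij},\qquad\text{where }z=u'-\sum_{i,j}\beta_{ij}X_{ij}.$$
Here $\|z\|_\infty\le1+2k(s+1)\le n$.

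**Case A: $\beta$ has at least $h$ nonzero entries.** We show that, with high probability, (ii) holds for all such $u$.

Fix $\gamma$. Select $h$ indices at which $\beta\ne0$. Pair them with distinct indices at which $\beta=0$, keeping each pair within one block. Condition on all entries outside these pairs. For each pair and each coordinate, condition also on the unordered pair of entries. What remains random is a family of independent fair swaps.

We can write $z=u'-z_0-Y$, where $z_0$ is now fixed and $Y$ is the sum of $\beta_{ij}X_{ij}$ over the $h$ selected indices. So $\|Y\|_\infty\le2h$.

Consider the integer vectors $y$ with $\|y\|_\infty\le2h+1$ and $|(y-z_0)\cdot w|<\eta/2$. By Lemma 6(1), any two of them differ by an element of $\mathcal S$. So there are at most $|\mathcal S|$ of them. Hence at most $3^m|\mathcal S|$ values of $Y$ allow $|z\cdot w|<\eta/2$ for some $u'\in T^m$.

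Let $J_\nu$ be the number of pairs whose two entries differ in coordinate $\nu$. By (F3), each value of $Y$ has conditional probability at most $\prod_\nu(1+J_\nu)^{-1/2}$.

Now average over the conditioning. The $J_\nu$ are independent, and by $(*)$ each stochastically dominates $\mathrm{Bin}(h,1/5)$. Therefore
$$\mathbb E(1+J_\nu)^{-1/2}\le\big(\mathbb E(1+J_\nu)^{-1}\big)^{1/2}\le\Big(\frac5{h+1}\Big)^{1/2}<\frac16 .$$
The failure probability for this $\gamma$ is thus at most $|\mathcal S|2^{-m}$. There are only $3^{ks}=e^{o(n)}$ choices of $\gamma$, so a union bound completes this case.

**Case B: $\beta$ has fewer than $h$ nonzero entries.** Now $\|z\|_\infty\le K$. If $z\notin\mathcal S$, then Lemma 6(1) gives (ii).

Otherwise $z=\alpha M/d$ with $\alpha\in\mathbb Z^p$ and $|\alpha|\le C_1$. Then $u=cV$, where $c=(\alpha/d,\beta)\in\frac12\mathbb Z^n$ and $\|c\|_1\le C_*$. This proves (i) when $\Sigma=\{\pm1\}$.

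For $\Sigma=T$ we must also exclude $\|\alpha\|_1+\|\beta\|_1\ge2$. There are $n^{O(1)}$ such pairs $(\alpha,\beta)$. It suffices to show that each has probability at most $e^{-cn}$ of satisfying
$$\alpha M+\sum_{i,j}\beta_{ij}X_{ij}\in T^m.\tag{9}$$

If $\beta=0$, then (9) is impossible by Lemma 5(3). Suppose $\beta\ne0$. By $(*)$, with probability at least $5^{-h}$ the signs in coordinate $\nu$ align, so that this coordinate of (9) has absolute value $|(\alpha M)_\nu|+\|\beta\|_1$. This quantity is at least 2 in every coordinate if $\|\beta\|_1\ge2$. If $\|\beta\|_1=1$, then $\alpha\ne0$, and it is at least 2 in at least $m/2$ coordinates by Lemma 5(3). The coordinates are independent, so (9) has probability at most $(1-5^{-h})^{m/2}$.

Thus the random frame has all the required properties with high probability. ∎

## 7. Proof of Theorem 4

**(a)** Apply Lemma 8 to the vectors $r_i$ of Lemma 7. Let $u\in T^n$. In alternative (i), $u=cV$ with $c$ small.

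In alternative (ii), expand $z$ by Lemma 7(2). Then $|\omega|\ge\eta/4$. Substitute for $w$ using Lemma 7(1), and use $(r_i,0)=\sum_jG_{ij}$. This gives $u=cV$ with
$$c=\lambda a+\delta,\qquad\lambda=\omega/\kappa,\qquad\|\delta\|_\infty\le n^4+2 .$$
Here $a$ has entry $a_l\ge1$ at the $l$th base row, and entry $a_i'\in[0.9,1.1]$ at $G_{ij}$. Moreover
$$|\lambda|\ge\frac{\eta}{16k\tau}=\frac{\eta H}{64k^2}=\frac{n^{n/2}e^{-11.5n}}{64k^2}\ge N .$$
So $\|\delta/\lambda\|_\infty=o(1)$, and $c=\lambda(a+\delta/\lambda)$ is large.

We have shown that every vector of $T^n$ lies in the row space of $V$. Hence $V$ is invertible, and $c=uV^{-1}$ in both alternatives.

**(b)** Let $\Sigma=T$, and keep $r_1,\dots,r_{k-1}$ from Lemma 7. By Hoeffding's inequality, we may negate some of the $v_l$ so that $\|\sum_lv_l\|_\infty\le n^{0.6}$. This preserves Lemmas 5, 6 and 7(2). Replace $r_k$ by
$$-\sum_lv_l-\sum_{i<k}r_i,$$
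which has sup norm at most $3n^{0.7}$, and apply Lemma 8.

The rows of the resulting frame sum to zero. Its row space has a basis consisting of the $(v_l,0)$, the $(r_i,0)$ with $i<k$, and the $G_{ij}$ with $j\ge1$. So its rank is $n-1$.

Let $u\in T^n$ lie in this row space. If alternative (ii) held, then $z$ would lie in the span of $v_1,\dots,v_p,r_1,\dots,r_{k-1}$. Lemma 7(2) would give $\omega=0$ and $|z\cdot w|\le\eta/4$, a contradiction. So (i) holds, and $u$ is zero or $\pm$ a row. ∎
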